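\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Sharp H\"older regularity for flat Wieler solenoids]{Sharp transversal H\"older regularity and the full Ruelle spectrum for flat Wieler solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transversally H\"older cohomology of a flat Wieler solenoid is computed in every degree and for all H\"older exponents. This gives the exact regularity at which \v Cech cohomology is recovered, and it corrects and extends a theorem of Trevi\~no. The entire Ruelle spectrum of the hyperbolic map is determined, with multiplicities and in every dimension, from its action on cohomology. For primitive substitution subshifts, the optimal loss of H\"older regularity in the cohomological equation is shown to be one.
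\end{abstract}
\maketitle

\section{Introduction and statement of results}

Hyperbolic dynamics does not need a manifold: Ruelle's Smale spaces \cite{Ru} keep only the local product of a stable and an unstable set. Wieler \cite{W} described those with totally disconnected stable sets as inverse limits. Among these, Trevi\~no \cite{T1} singled out the \textbf{flat Wieler solenoids}, which include the spaces of self-similar tilings \cite{AP}, and proposed to measure functions on them by their H\"older exponent in the totally disconnected direction. His paper is concerned with three questions. How much regularity is needed to recover the cohomology of the space? What is the Ruelle spectrum? How much regularity is lost in solving a cohomological equation? This paper gives sharp answers to them.

The setting is as follows (details are in \S\ref{sec:sol}). Let $\gamma$ be a locally expanding affine map of a flat branched manifold $\Gamma$ of dimension $d$. Its derivative $A$ has eigenvalues $\lambda_1,\dots,\lambda_d\in\C$, and $\lambda_0=\min|\lambda_i|>1$. The solenoid $\Omega=\varprojlim(\Gamma,\gamma)$ has coordinate maps $\pi_k:\Omega\to\Gamma$, a hyperbolic homeomorphism $\Phi$ induced by $\gamma$, and a natural invariant measure $\mu$. For real $r\geq0$ and $\alpha>0$, let $\Psi^m_{r,\alpha}$ be the space of leafwise $m$-forms
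$$\eta=\sum_{k\geq0}\pi_k^*\eta_k\qquad\text{with}\qquad\|\eta_k\|_{C^r(\Gamma)}=O\big(\lambda_0^{(m-\alpha)k}\big).$$
For $m=0$ these are the spaces $\cS^r_\alpha$ of \cite{T1} (see Remark \ref{rem:def}), and $\cS^0_\alpha$ is the space of all continuous, transversally $\alpha$-H\"older functions. If $A$ is conformal, as it is for $d=1$ and for self-similar tilings, then $\Psi^m_{r,\alpha}$ is exactly the space of forms with coefficients in $\cS^r_\alpha$. Let $Z^m_{r,\alpha}\subset\Psi^m_{r,\alpha}$ be the closed forms, and put
$$H^m_{r,\alpha,\beta}=Z^m_{r,\alpha}\big/\big(Z^m_{r,\alpha}\cap d\Psi^{m-1}_{r,\beta}\big).$$
Thus $\alpha-\beta$ is the loss of regularity allowed to a primitive. Write $\check H^m=\check H^m(\Omega;\R)$ and
$$\check H^m_\theta=\{a\in\check H^m:|(\Phi^*)^na|=O(\theta^n)\text{ as }n\to+\infty\}.$$

\begin{theorem}\label{thm:coh}
Let $\Omega$ be a flat Wieler solenoid, $1\leq m\leq d$, $r\geq0$ and $\alpha,\beta>0$. Put $\theta=\lambda_0^{m-1-\beta}$.
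\begin{enumerate}
\item Suppose that $\beta<\alpha-1$, or that $\beta=\alpha-1$ and $\Phi^*$ has no eigenvalue of modulus $\theta$ on $\check H^m$. Then the natural map $\check H^m\to H^m_{r,\alpha,\beta}$ induces an isomorphism
$$H^m_{r,\alpha,\beta}\cong\check H^m/\check H^m_\theta.$$
\item In every other case $H^m_{r,\alpha,\beta}$ is infinite dimensional.
\item Let $\beta\leq\alpha-1$, and require primitives to lie in $\Psi^{m-1}_{r',\beta}$. The group does not change if $0\leq r'<r+1$, nor if $r'=r+1$ and either $m=1$ or $r\notin\mathbb Z$. It becomes infinite dimensional if $r'=r+1$, $m\geq2$ and $r\in\mathbb Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:thr}
Let $\rho_m$ be the least modulus of an eigenvalue of $\Phi^*$ on $\check H^m$. For $\alpha>1$,
$$H^m_{r,\alpha,\alpha-1}\cong\check H^m\qquad\text{if and only if}\qquad\alpha>m-\frac{\log\rho_m}{\log\lambda_0}.$$
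\end{corollary}

\begin{remark}
Here is how this relates to earlier work. Statements of \cite{T1} are quoted from its arXiv version.
\begin{enumerate}
\item Theorem 1.1 of \cite{T1} concerns $\beta=\alpha-1$, $r\in\N$ and $r'=r+1$, and asserts an isomorphism with $\check H^m$ for every $\alpha>1$. This has to be corrected. For the Fibonacci solenoid, $H^1_{r,\alpha,\alpha-1}$ has dimension $1$ for $1<\alpha<2$, infinite dimension for $\alpha=2$, and dimension $2$ for $\alpha>2$. The difficulty lies in \cite[Lemma 3.1]{T1}, where the class of $\pi_k^*\eta$ is bounded uniformly in $k$. That class is $(\Phi^*)^{-k}[\pi_0^*\eta]$, which can grow exponentially.
\item Clark and Sadun \cite{CS} found that the contracting classes in $\check H^1$ are those with continuous primitives. The kernel in part (1) is a quantitative version of this in all degrees. Correcting a cocycle scale by scale, as in \S\ref{sec:coh}, is in the spirit of Marmi, Moussa and Yoccoz \cite{MMY}.
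\end{enumerate}
\end{remark}

When $A$ is not conformal, $\Psi^m_{r,\alpha}$ weights the coefficients of a form according to their directions. One may instead follow \cite{T1} and ask that all coefficients of the form lie in $\cS^r_\alpha$, and all those of the primitive in $\cS^r_\beta$. Call the resulting group $\bar H^m_{r,\alpha,\beta}$. The loss is then governed by $L=\log\max|\lambda_i|/\log\lambda_0$.

\begin{theorem}\label{thm:iso}
If $0<\beta<\alpha-L$, then $\bar H^m_{r,\alpha,\beta}$ is finite dimensional. It is isomorphic to $\check H^m$ once $\beta$ and $\alpha-\beta$ are large enough. If $\Omega$ is a product of one-dimensional solenoids and $\beta>\alpha-L$, then $\bar H^m_{r,\alpha,\beta}$ is infinite dimensional for $1\leq m\leq d$.
\end{theorem}

So $L$ cannot be lowered in general. For non-conformal $A$, I do not compute the dimension of these unweighted groups for all exponents.

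The second question is about the asymptotics of the correlations $\int f\cdot g\circ\Phi^n\,d\mu$. The \textbf{Ruelle spectrum} is the set of $z\neq0$ for which a term $z^nn^j$ occurs in their expansion. Faure, Gou\"ezel and Lanneau \cite{FGL} computed it from cohomology for linear pseudo-Anosov maps, and Forni \cite{F} derived their result from cohomological equations. Piecewise affine Markov maps of the interval are treated in \cite{BKL}, and resonances of Anosov maps are related to cohomology in \cite{G}. For flat Wieler solenoids, \cite[Theorem 1.2]{T1} addresses a part of the spectrum when $d\leq2$, and the problem of finding all of it is raised there.

Let $b_m(\nu)$ be the algebraic multiplicity of $\nu$ as an eigenvalue of $\Phi^*$ on $\check H^m\otimes\C$. With $\N=\{1,2,\dots\}$, define for $z\neq0$ the finite sum
\begin{equation}\label{eq:M}
M(z)=\sum_{k\in\N^d}\ \sum_{m=0}^d(-1)^{d-m}\,b_m\big(z\lambda_1^{k_1}\cdots\lambda_d^{k_d}\big).
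\end{equation}

\begin{theorem}\label{thm:ruelle}
For every flat Wieler solenoid, $M\geq0$, and the Ruelle spectrum consists exactly of the $z$ with $M(z)>0$, with multiplicity $M(z)$. More precisely, let $s\in\N$, $\alpha>0$ and $\theta>\lambda_0^{-\min(s,\alpha)}$, with $M=0$ on the circle $|z|=\theta$. For $f\in C^s(\Omega)$, $g\in\cS^0_\alpha$ and $n\geq0$,
$$\int_\Omega f\cdot g\circ\Phi^n\,d\mu=\sum_{|z|>\theta}\ \sum_{0\leq j<M(z)}z^nn^jc_{z,j}(f,g)+O\big(\theta^n\|f\|_s\|g\|^\perp_\alpha\big).$$
The $c_{z,j}$ are bilinear forms of finite rank, and $c_{z,0}$ has rank exactly $M(z)$, even on smooth, transversally locally constant functions.
\end{theorem}

\begin{corollary}\label{cor:ruelle}
The number $\det A$ is a simple eigenvalue of $\Phi^*$ on $\check H^d$. Let $\Sigma$ be the set of the other eigenvalues, and let $\mathcal R$ be the Ruelle spectrum with $1$ removed.
\begin{enumerate}
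\item $\{\nu/\det A:\nu\in\Sigma\}\subset\mathcal R\subset\{\nu\lambda_1^{-k_1}\cdots\lambda_d^{-k_d}:\nu\in\Sigma,\ k\in\N^d\}$. The second inclusion is an equality if $\lambda_1=\dots=\lambda_d$.
\item $\mathcal R$ is empty if $\dim\check H^d=1$, and infinite otherwise.
\item Let $\chi(\Omega)=\sum_m(-1)^m\dim\check H^m$. As $\varepsilon\to0$,
$$\sum_{|z|>\varepsilon}M(z)=\frac{(-1)^d\chi(\Omega)}{d!\,\prod_i\log|\lambda_i|}\,|\log\varepsilon|^d+O\big(|\log\varepsilon|^{d-1}\big).$$
In particular $(-1)^d\chi(\Omega)\geq0$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $d=1$ and $A=\lambda$ one gets $\mathcal R=\{\nu\lambda^{-k}:\nu\in\Sigma,\,k\geq1\}$, and contracting eigenvalues contribute too. So a Pisot substitution with $\dim\check H^1>1$ never has superexponential decay of correlations, a possibility left open in \cite[Remark 1.1]{T1}. Note also that $\nu$ enters, and not $\nu^{-1}$ as in \cite[Theorem 1.2]{T1}. For $a\mapsto aaaab$, $b\mapsto abbbb$, the eigenvalues on $\check H^1$ are $5$ and $3$, and $\mathcal R=\{3\cdot5^{-k}:k\geq1\}$.
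\end{remark}

For the last question, let $\sigma:X\to X$ be the two-sided subshift of a primitive aperiodic substitution with Perron--Frobenius eigenvalue $\lambda$, and let $\Omega$ be its tiling space. Let $H_\alpha(X)$ consist of the functions with $|f(x)-f(y)|\leq CR^{-\alpha}$ whenever $x$ and $y$ agree on $[-R,R]$. These are the $\alpha$-H\"older functions for the metric of $X$ as a transversal of $\Omega$, which is the metric used in the proofs of \cite[\S5]{T1}. Finitely many obstructions to solving $f=u\circ\sigma-u$ are obtained in \cite[Theorem 1.3]{T1} for $\alpha>2$ with a loss of $2$, and it is asked whether this is optimal. The sequel \cite{T2} treats typical adic transformations, with a loss of $2+\varepsilon$.

\begin{theorem}\label{thm:livsic}
Let $\alpha,\beta>0$. The functions $f\in H_\alpha(X)$ of the form $u\circ\sigma-u$ with $u\in H_\beta(X)$ have finite codimension in $H_\alpha(X)$ if and only if either $\beta<\alpha-1$, or $\beta=\alpha-1$ and $\Phi^*$ has no eigenvalue of modulus $\lambda^{-\beta}$ on $\check H^1$. The codimension is then $\dim\big(\check H^1/\check H^1_{\lambda^{-\beta}}\big)$.
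\end{theorem}

Solenoids and their function spaces are set up in \S\ref{sec:sol}. In \S\ref{sec:coh}, H\"older cohomology classes are identified with pseudo-orbits of $\Phi^*$, which gives Theorem \ref{thm:coh}. Section \ref{sec:ruelle} proves Theorem \ref{thm:ruelle} and applies its estimates to Theorem \ref{thm:iso}. Subshifts are treated in \S\ref{sec:sub}.

\section{Flat Wieler solenoids}\label{sec:sol}

Let $\Gamma$ be a compact flat branched manifold, made of finitely many $d$-dimensional polytopes glued along faces. As in \cite[\S2]{T1}, the map $\gamma$ is assumed to be primitive and recognizable and to force the border. Then
$$\Omega=\{(z_0,z_1,\dots):\gamma(z_{k+1})=z_k\},\qquad\Phi(z_0,z_1,\dots)=(\gamma(z_0),z_0,z_1,\dots),$$
and $\pi_k=\pi_0\circ\Phi^{-k}$. A function has \textbf{level $j$} if it is constant on the fibers of $\pi_j$, and it is \textbf{transversally locally constant} (tlc) if it has some level. A form is a map $\Omega\to\bigwedge^*(\R^d)^*$, and the same words apply to forms.

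Only the following standard properties will be used; see \cite{AP,So} and \cite[\S\S2--3]{T1}. The second is what forcing the border provides.
\begin{itemize}
\item[(W1)] There is a continuous, free, minimal and uniquely ergodic action $\varphi$ of $\R^d$ on $\Omega$ with $\Phi\varphi_t=\varphi_{At}\Phi$. Its invariant probability measure is $\mu$.
\item[(W2)] For all $k$ and $R$ there is a $j$ such that $\pi_jx=\pi_jy$ implies $\pi_k\varphi_tx=\pi_k\varphi_ty$ for $|t|\leq R$.
\item[(W3)] The fiber $\Xi$ of $\pi_0$ over a chosen point of an open $d$-cell is a Cantor set, and every $\pi_j(\Xi)$ is finite. For a small ball $B_\varepsilon$, the map $(t,c)\mapsto\varphi_tc$ is a homeomorphism of $B_\varepsilon\times\Xi$ onto an open set, and each $\varphi_t\Xi$, $t\in B_\varepsilon$, is a fiber of $\pi_0$.
\item[(W4)] The cohomology of the complex of leafwise smooth tlc forms is naturally isomorphic to $\check H^*$ \cite{KP}. It is finite dimensional, since $\check H^*=\varinjlim(H^*(\Gamma;\R),\gamma^*)$.
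\end{itemize}

\subsection{Function spaces}
Write $f_x(t)=f(\varphi_tx)$. Derivatives and convolutions are taken along orbits, so that $(\phi*f)_x=\phi*f_x$. The differential $d$ is understood in the sense of distributions when necessary. For real $r\geq0$, the Banach space $C^r(\Omega)$ consists of the functions whose derivatives of order at most $r$ are continuous on $\Omega$ and for which $\|f\|_r=\sup_x\|f_x\|_{C^r(\R^d)}$ is finite. Its elements of level $0$ are identified with $C^r(\Gamma)$.

Let $Uf=f\circ\Phi$, acting on forms coefficient by coefficient, and let $T=\Phi^*=U\otimes\bigwedge^mA^{\top}$ be the pullback of $m$-forms. Then
\begin{equation}\label{eq:comm}
U\partial_v=\partial_{A^{-1}v}U,\qquad Td=dT.
\end{equation}
A family has \textbf{bounded level} if its members have a common level. By (W2), this property is preserved by differentiation and by convolution with kernels supported in a fixed ball. The operators $U$ and $T$ do not raise the level, and their $j$th powers take level $j$ to level $0$.

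\begin{definition}
For $\alpha>0$ and $\theta=\lambda_0^{m-\alpha}$, the space $\Psi^m_{r,\alpha}$ consists of the sums $\sum_{k\geq0}T^{-k}\eta_k$, where the $\eta_k$ are $m$-forms of level $0$ with $\|\eta_k\|_r=O(\theta^k)$. Put $\cS^r_\alpha=\Psi^0_{r,\alpha}$.
\end{definition}

On $C^r$ forms $\|T^{-k}\|\leq C\|A^{-k}\|^m$. Hence $\sum_k\theta^k\|T^{-k}\|<\infty$, and the series converges in $C^r$. By shifting the index, level $0$ may be replaced by bounded level.

\begin{remark}\label{rem:def}
In \cite{T1} the summands of $f\in\cS^r_\alpha$ are taken to be its martingale differences with respect to the maps $\pi_k$. Those can jump across the branch set even when $f$ is smooth and tlc. I allow any decomposition, so that $C^\infty_{tlc}\subset\cS^r_\alpha$, as is intended there. The need to correct \cite[Theorem 1.1]{T1} does not depend on this convention; see Remark \ref{rem:fib}.
\end{remark}

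\begin{lemma}\label{lem:approx}
A $C^r$ form $\eta$ lies in $\Psi^m_{r,\alpha}$ if and only if there are forms $\sigma_n$ of bounded level with $\|T^n\eta-\sigma_n\|_r=O(\theta^n)$. They can then be taken of level $0$.
\end{lemma}
\begin{proof}
Given the series, take $\sigma_n=\sum_{k\leq n}T^{n-k}\eta_k$. Conversely, take $\eta_0=\sigma_0$ and $\eta_k=\sigma_k-T\sigma_{k-1}$. The partial sums are then $T^{-n}\sigma_n$, which tend to $\eta$.
\end{proof}

\subsection{Two regularizations}
The first one acts in the transverse direction.

\begin{lemma}\label{lem:F}
There is a linear operator $F$ on continuous forms, whose range has bounded level, such that $F-I$ and $dF-Fd$ are bounded on every $C^r$ and vanish on forms of level $0$. Moreover, $\|F\eta-\eta\|_0$ is at most the largest oscillation of $\eta$ on a fiber of $\pi_0$.
\end{lemma}
\begin{proof}
The sets $\Lambda_x=\{s:\varphi_sx\in\Xi\}$ are uniformly discrete by (W3), and uniformly relatively dense by minimality. Take $w\in C_c^\infty(B_R)$, nonnegative and positive on a sufficiently large ball. Then $\chi_{x,s}(t)=w(t-s)/\sum_{s'\in\Lambda_x}w(t-s')$, $s\in\Lambda_x$, is a partition of unity with uniformly bounded derivatives. Let $j$ be given by (W2) for $k=0$ and this $R$. Let $p:\Xi\to\Xi$ collapse each fiber of $\pi_j$ in $\Xi$ to one of its points. Define
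$$(F\eta)_x(t)=\sum_{s\in\Lambda_x}\chi_{x,s}(t)\,\eta\big(\varphi_{t-s}\,p(\varphi_sx)\big).$$
This formula is consistent along orbits, and it is continuous in $x$ by (W3). The value $F\eta(x)$ is determined by $\pi_j\varphi_sx$ for $|s|\leq R$, so the range has bounded level. The operator $dF-Fd$ is given by the same formula with $d\chi_{x,s}\wedge{}$ in place of $\chi_{x,s}$. Thus both operators are bounded on $C^r$. In each nonzero term, $\varphi_{t-s}p(\varphi_sx)$ lies in the same fiber of $\pi_0$ as $\varphi_tx$, which gives the remaining claims.
\end{proof}

Let $\|g\|^\perp_\alpha$ be $\|g\|_0$ plus the least $C$ such that $\pi_kx=\pi_ky$ implies $|g(x)-g(y)|\leq C\lambda_0^{-\alpha k}$ for all $k$. Taking $\sigma_n=FU^ng$ in Lemma \ref{lem:approx} shows that $\cS^0_\alpha$ is the space of continuous $g$ with $\|g\|^\perp_\alpha<\infty$. It also gives a decomposition
\begin{equation}\label{eq:dec}
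g=\sum_{k\geq0}U^{-k}g_k,\qquad g_k\text{ of level }0,\qquad\|g_k\|_0\leq C\lambda_0^{-\alpha k}\|g\|^\perp_\alpha.
\end{equation}

The second regularization acts along leaves. Fix a radial $\kappa\in C_c^\infty(B_1)$ of integral one, and let $\mathcal E$ be the fundamental solution of the Laplacian. The vector field $G=\nabla(\mathcal E-\kappa*\mathcal E)$ is integrable, is supported in $B_1$ by Newton's theorem, and has divergence $\delta_0-\kappa$. Put $S\eta=\kappa*\eta$ and $K\eta=\sum_iG_i*\iota_{e_i}\eta$. Cartan's formula gives
\begin{equation}\label{eq:hom}
I-S=dK+Kd.
\end{equation}
By the classical estimates for the Newtonian potential \cite[Chapter 4]{GT}, $K$ is bounded from $C^r$ to $C^{r'}$ if $r'<r+1$, and also if $r'=r+1$ and $r\notin\mathbb Z$.

\section{Transversal H\"older cohomology for all exponents}\label{sec:coh}

Call $r'\geq0$ \textbf{admissible} if $r'<r+1$, or if $r'=r+1$ and either $m=1$ or $r\notin\mathbb Z$. A closed continuous tlc form $\eta$ has a class $[\eta]:=[S\eta]\in\check H^m$. By \eqref{eq:hom}, this is the usual class when $\eta$ is smooth. It vanishes when $\eta$ has a continuous tlc primitive. Fix a linear map $h$ which assigns to each class a smooth closed tlc representative.

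\begin{lemma}\label{lem:prim}
Given $j$, $r$ and an admissible $r'$, there are $j'$ and $C$ such that every closed $C^r$ $m$-form $\eta$ of level $j$ can be written as $\eta=h[\eta]+d\omega$, with $\omega$ of level $j'$ and
$$|[\eta]|+\|\omega\|_{r'}\leq C\|\eta\|_r.$$
\end{lemma}
\begin{proof}
By \eqref{eq:hom}, $\eta=S\eta+dK\eta$. Here $K\eta\in C^{r'}$; when $m=1$ this holds because $K\eta$ is a function with a $C^r$ differential. By (W4), $\eta=h[\eta]+d\omega$ for some tlc form $\omega\in C^{r'}$.

Let $Z$ be the Banach space of closed $C^r$ $m$-forms of level $j$. Let $Y_i$ be the Banach space of triples $(\eta,a,\omega)$ with $\eta\in Z$, $a\in\check H^m$, $\omega\in C^{r'}$ of level $i$, and $\eta=h(a)+d\omega$. In such a triple $a=[\eta]$. The images of the projections $Y_i\to Z$ cover $Z$, so one of them is not meager. By the open mapping theorem that projection is onto and open.
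\end{proof}

In particular $[T\eta]=T[\eta]$.

\subsection{Classes as pseudo-orbits}
Define the following space of sequences in $\check H^m$:
$$\mathcal P_\theta=\frac{\{(a_n)_{n\geq0}:a_{n+1}-Ta_n=O(\theta^n)\}}{\{(a_n)_{n\geq0}:a_n=O(\theta^n)\}}.$$

\begin{proposition}\label{prop:pseudo}
Let $\alpha>1$ and $\theta=\lambda_0^{m-\alpha}$. There is a linear surjection $Z^m_{r,\alpha}\to\mathcal P_\theta$ which sends $h(a)$ to $(T^na)$. Its kernel is $Z^m_{r,\alpha}\cap d\Psi^{m-1}_{r',\alpha-1}$ for every admissible $r'$.
\end{proposition}
\begin{proof}
Let $\eta\in Z^m_{r,\alpha}$. By Lemmas \ref{lem:approx} and \ref{lem:F}, both $(F-I)T^n\eta$ and $dFT^n\eta=(dF-Fd)T^n\eta$ are $O(\theta^n)$ in $C^r$. The forms $dFT^n\eta$ have bounded level and class zero. By Lemma \ref{lem:prim} in degree $m+1$, they equal $d\tau_n$, with $\tau_n$ of bounded level and $\|\tau_n\|_r=O(\theta^n)$; if $m=d$, take $\tau_n=0$. Thus the forms $\sigma_n=FT^n\eta-\tau_n$ have bounded level and satisfy
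\begin{equation}\label{eq:closed}
d\sigma_n=0,\qquad\|T^n\eta-\sigma_n\|_r=O(\theta^n).
\end{equation}
Put $a_n=[\sigma_n]$. Lemma \ref{lem:prim} gives $a_{n+1}-Ta_n=O(\theta^n)$. It also shows that any other family of bounded level satisfying \eqref{eq:closed} changes $a_n$ by $O(\theta^n)$. This defines the map. For $\eta=h(a)$ one can take $\sigma_n=T^nh(a)$.

The map is onto: a given $(a_n)$ is the image of
$$\eta=h(a_0)+\sum_{k\geq1}T^{-k}h(a_k-Ta_{k-1}),$$
as one sees by taking for $\sigma_n$ the image under $T^n$ of the $n$th partial sum.

Suppose that $a_n=O(\theta^n)$. Replacing $\sigma_n$ by $\sigma_n-h(a_n)$, we may assume that $a_n=0$. Put $\sigma_{-1}=0$. By Lemma \ref{lem:prim}, $\sigma_n-T\sigma_{n-1}=d\omega_n$, with $\omega_n$ of bounded level and $\|\omega_n\|_{r'}=O(\theta^n)$. Since $\theta=\lambda_0^{(m-1)-(\alpha-1)}$ and $\alpha>1$, the sum $\omega=\sum T^{-n}\omega_n$ converges and lies in $\Psi^{m-1}_{r',\alpha-1}$. Its differential is $\lim T^{-n}\sigma_n=\eta$.

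Conversely, let $\eta=d\omega$ with $\omega\in\Psi^{m-1}_{0,\alpha-1}$. Choose $\xi_n$ of level $0$ with $\|T^n\omega-\xi_n\|_0=O(\theta^n)$. Then $a_n$ is the class of
$$S\sigma_n-dS\xi_n=S(\sigma_n-T^n\eta)+dS(T^n\omega-\xi_n).$$
The left side has bounded level, and the right side is $O(\theta^n)$ in $C^0$. So $a_n=O(\theta^n)$ by Lemma \ref{lem:prim}.
\end{proof}

\begin{lemma}\label{lem:shadow}
If $T$ has no eigenvalue of modulus $\theta$ on $\check H^m$, then every element of $\mathcal P_\theta$ is represented by an orbit $(T^na)$. Otherwise $\mathcal P_\theta$ is infinite dimensional.
\end{lemma}
\begin{proof}
In the first case, split $a_n=a_n^++a_n^-$ according to the eigenvalues of modulus greater and smaller than $\theta$. Summing geometric series shows that $a_n^-=O(\theta^n)$, that $a=\lim T^{-n}a_n^+$ exists, and that $a_n^+-T^na=O(\theta^n)$. In the second case, complexify and take $a\neq0$ with $Ta=\nu a$ and $|\nu|=\theta$. The sequences $(n^s\nu^na)$, $0<s\leq1$, are linearly independent in $\mathcal P_\theta\otimes\C$.
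\end{proof}

\begin{remark}\label{rem:fib}
The Fibonacci solenoid is given by $a\mapsto aab$, $b\mapsto ab$ on a wedge of two circles. The eigenvalues on $\check H^1$ are $\lambda^{\pm1}$, where $\lambda=(3+\sqrt5)/2$. The edge $b$ has one preimage in each circle. Put multiples of one bump function on these two preimages, so that the resulting function $g$ of level $1$ has zero conditional expectation given $\pi_0$. The class $[g\,dt]$ is nonzero and has mean zero, so it is an eigenvector for $\lambda^{-1}$. For bounded $(\epsilon_k)$, the function $f=\sum\epsilon_k\lambda^{-2k}U^{-k}g$ lies in $\cS^r_2$, and this series is its martingale decomposition. The pseudo-orbit of $f\,dt$ is $\lambda^{-n}(\epsilon_0+\dots+\epsilon_n)[g\,dt]$. Hence the group at $\alpha=2$ is infinite dimensional under either convention of Remark \ref{rem:def}.
\end{remark}

\subsection{Optimality}
We first show that one transverse exponent has to be lost.

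\begin{proposition}\label{prop:loss}
If $\beta>\alpha-1$, then $H^m_{r,\alpha,\beta}$ is infinite dimensional.
\end{proposition}
\begin{proof}
Take $x\neq y$ in $\Xi$ and a locally constant function $g$ on $\Xi$ with $g(x)=1$ and $g(y)=0$. Let $\xi$ be a smooth $(m-1)$-form with compact support in $B_\varepsilon$ and $d\xi\neq0$. Put $\zeta(\varphi_tc)=g(c)\,d\xi(t)$ on the box of (W3), and $\zeta=0$ elsewhere. This is a smooth closed form of some level $j$. Define
$$\ell(\eta)=\int_{B_\varepsilon}\langle\eta_x-\eta_y,d\xi\rangle\,dt.$$
Then $\ell(\zeta)\neq0$ and $|\ell(d\omega)|\leq C\|\omega\|_0$. Also, $\ell$ vanishes on forms of level $0$ and on their differentials. By Lemma \ref{lem:approx}, with $\theta=\lambda_0^{m-1-\beta}$,
\begin{equation}\label{eq:ell}
\ell(T^nd\omega)=O(\theta^n)\qquad\text{for all }\omega\in\Psi^{m-1}_{r,\beta}.
\end{equation}
For $\rho$ in the nonempty interval $(\theta,\lambda_0^{m-\alpha})$, let $\eta_\rho=\sum_{k\geq0}\rho^kT^{-k}\zeta\in Z^m_{r,\alpha}$. For $n\geq j$,
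$$\ell(T^n\eta_\rho)=\rho^nJ(\rho),\qquad J(\rho)=\sum_{i\geq-j}\rho^i\ell(T^{-i}\zeta).$$
The Laurent series $J$ converges for $0<|\rho|<\lambda_0^m$ and is not zero, so its zeros are isolated. By \eqref{eq:ell}, the $\eta_\rho$ with $J(\rho)\neq0$ are linearly independent in $H^m_{r,\alpha,\beta}$.
\end{proof}

The obstruction to gaining a whole leafwise derivative is local. For $r=0$ the next lemma is well known \cite{Mc,BB}. It belongs to the circle of Ornstein's non-inequality \cite{O}, and the proof uses lamination in the manner of \cite{CFM}.

\begin{lemma}\label{lem:orn}
Let $r\geq0$ be an integer and $Q\subset\R^2$ an open square. There are $f_N\in C_c^\infty(Q)$, bounded in $C^r$, such that any $1$-forms $u_N$ on $Q$ with $du_N=f_N\,dt_1\wedge dt_2$ satisfy $\|u_N\|_{C^{r+1}}\to\infty$.
\end{lemma}
\begin{proof}
Take pairwise independent vectors $v_1,\dots,v_{r+2}$ and nonzero linear forms $\xi_i$ with $\xi_i(v_i)=0$. The symmetric $r$-tensors on $\R^2$ form a space of dimension $r+1$. So, after relabeling, $\sum c_i\xi_i^{\otimes r}=0$ with $c_1\neq0$. Extend the indices periodically modulo $r+2$. The tensors $X_j=\sum_{1\leq i\leq j}c_i\xi_i^{\otimes r}$ are then bounded.

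Choose smooth $1$-periodic functions $p\geq0$ and $q$ such that $p-1$ and $q^{(r)}$ have mean zero and $q^{(r)}=1$ near $\operatorname{supp}p$. Start with $f_0=0$, $Q_0=Q$ and a probability density $w_0\in C_c^\infty(Q)$. At step $j$, take $\chi_j\in C_c^\infty(Q_{j-1})$ with values in $[0,1]$, equal to $1$ near $\operatorname{supp}w_{j-1}$. For a large $n_j$ put
$$w_j=w_{j-1}\,p(n_j\xi_j),\qquad f_j=f_{j-1}+c_jn_j^{-r}\chi_j\,q(n_j\xi_j).$$
Let $Q_j$ be the interior of $\{\chi_j=q^{(r)}(n_j\xi_j)=1\}$, so that $\operatorname{supp}w_j\subset Q_j\subset Q_{j-1}$. We have
$$D^rf_j-D^rf_{j-1}=c_j\chi_j\,q^{(r)}(n_j\xi_j)\,\xi_j^{\otimes r}+O(1/n_j).$$
The first $j$ main terms add up to $X_j$ on $Q_j$, and the later ones vanish outside $Q_j$. As $n_j\to\infty$, the $j$th main term tends weakly to zero and $\int w_j\to\int w_{j-1}$. Given $\epsilon>0$, we can therefore let the $n_j$ grow so fast that $f_N$ is bounded in $C^r$, that $\int w_j\leq2$, and that
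\begin{equation}\label{eq:o1}
\Big|\int w_j\,D^rf_N-X_j\Big|\leq\epsilon\qquad(0\leq j\leq N).
\end{equation}
We can also arrange that
\begin{equation}\label{eq:o2}
\Big|\int(w_j-w_{j-1})\,\partial_{v_j}g\Big|\leq2^{-j}\|g\|_{C^1}\qquad\text{for all }g\in C^1(Q).
\end{equation}
Indeed, this integral equals $-\int g\,(\partial_{v_j}w_{j-1})\,(p-1)(n_j\xi_j)$, and one more integration by parts gains a factor $1/n_j$.

Now let $du=f_N\,dt_1\wedge dt_2$ and $V=\partial_{v_2}\cdots\partial_{v_{r+2}}u(v_1)$. Below, $g$ denotes various functions with $\|g\|_{C^1}\leq C\|u\|_{C^{r+1}}$. For $j\not\equiv1$ we have $V=\partial_{v_j}g$. For $j\equiv1$ the equation gives
$$V=\partial_{v_1}g+\det(v_2,v_1)\,D^rf_N(v_3,\dots,v_{r+2}).$$
Sum $\int V(w_j-w_{j-1})$ over $j\leq N$, using \eqref{eq:o1} and \eqref{eq:o2}:
$$\int V(w_N-w_0)=O(\|u\|_{C^{r+1}})+\sum_{j\leq N,\ j\equiv1}\big(a+O(\epsilon)\big),\qquad a=c_1\det(v_2,v_1)\prod_{i=3}^{r+2}\xi_1(v_i)\neq0.$$
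The left side is $O(\|u\|_{C^{r+1}})$. For small $\epsilon$ it follows that $\|u\|_{C^{r+1}}\geq cN$.
\end{proof}

\begin{proposition}\label{prop:orn}
Let $m\geq2$, let $r\geq0$ be an integer, and let $Z$ be the space of closed $C^r$ $m$-forms of level $0$. The elements of $Z$ with a primitive in $C^{r+1}(\Omega)$ have infinite codimension in $Z$.
\end{proposition}
\begin{proof}
They form the range of the bounded operator $d$ on the Banach space $\{\omega\in C^{r+1}:d\omega\in Z\}$. A range of finite codimension is closed, so in that case primitives could be chosen with $\|\omega\|_{r+1}\leq C\|d\omega\|_r$.

Take $\chi\in C_c^\infty(B_\varepsilon)$ equal to $1$ on a cube $Q\times Q'\subset\R^2\times\R^{d-2}$. Put
$$\eta_N=d\Big(\chi(t)\Big(\int_0^{t_1}f_N(s,t_2)\,ds\Big)\,dt_2\wedge\dots\wedge dt_m\Big).$$
By (W3) these define exact forms in $Z$, and they are bounded in $C^r$. Primitives bounded in $C^{r+1}$ would give $f_N=\sum_{i\leq m}\partial_ia_i$ on the cube, with the $a_i$ bounded in $C^{r+1}$. Average over $Q'$ against a bump function. After integration by parts the terms with $i\geq3$ are bounded in $C^{r+1}(Q)$, so they can be absorbed into the first term by integrating in $t_1$. This contradicts Lemma \ref{lem:orn}.
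\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh} and Corollary \ref{cor:thr}]
For $\beta=\alpha-1$, parts (1) and (2) follow from Proposition \ref{prop:pseudo} and Lemma \ref{lem:shadow}. The case $\beta>\alpha-1$ is Proposition \ref{prop:loss}.

Let $\beta<\alpha-1$. Choose $\beta'\in(\beta,\alpha-1)$ such that no eigenvalue has modulus $\lambda_0^{m-1-\beta'}$. Every form in $Z^m_{r,\alpha}\subset Z^m_{r,\beta'+1}$ differs from some $h(a)$ by an element of $d\Psi^{m-1}_{r,\beta'}\subset d\Psi^{m-1}_{r,\beta}$. So the natural map is onto. Proposition \ref{prop:pseudo}, with $\beta+1$ in place of $\alpha$, identifies its kernel as $\check H^m_\theta$. The same application gives the first assertion of (3), and the second is Proposition \ref{prop:orn}.

For the corollary, $\check H^m_\theta=0$ if $\theta<\rho_m$. If $\theta\geq\rho_m$, the group is either infinite dimensional or a proper quotient of $\check H^m$.
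\end{proof}

\section{The full Ruelle spectrum and rates of mixing}\label{sec:ruelle}

Scalars are now complex. The expansion of correlations will come from iterated cohomological equations, an idea used by Forni \cite{F}. The multiplicities will come from showing that the complex of resonant states computes the cohomology, as Dang and Rivi\`ere \cite{DR} did for flows on manifolds.

\subsection{Leafwise distributions}
A leafwise distribution is a family $u=(u_x)_{x\in\Omega}$ of distributions on $\R^d$ with $u_{\varphi_tx}=u_x(\cdot+t)$. For a test function $\phi$, let $\phi*u$ be the function $x\mapsto(\phi*u_x)(0)$. For $s\in\N$ put
$$\|u\|_{-s}=\sup\{\|\phi*u\|_0:\phi\in C_c^\infty(B_1),\ \|\phi\|_{C^s}\leq1\}.$$
Let $\cD$ be the space of $u$ such that $\|u\|_{-s}<\infty$ for some $s$, and such that the functions $\phi*u$, $\phi\in C_c^\infty(B_1)$, are continuous and of bounded level. By (W2) and a partition of unity, any other ball gives the same space and equivalent norms. So $\cD$ is preserved by derivatives, by convolution with compactly supported integrable kernels, and by $U^{\pm1}$. The operators $U^{\pm1}$ are bounded for each $\|\cdot\|_{-s}$.

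Write $\fm^sV$ for the span of the derivatives of order $s$ of elements of $V$. Cutting off a fundamental solution of $\Delta^N$ gives $\delta_0=\phi+\Delta^N\psi$, where $\phi$ is smooth, both functions are supported in $B_1$, and $\psi\in C^s$ if $N$ is large. Convolving with $u\in\cD$ shows that
\begin{equation}\label{eq:struct}
\cD=C^\infty_{tlc}+\fm^sC^0_{tlc}\qquad\text{for every }s.
\end{equation}
In particular, for $u\in\cD$ the functions $\phi*U^nu$, with $n\geq0$ and $\phi\in C_c^\infty(B_1)$, have bounded level. By (W4) in top degree, $C^\infty_{tlc}=W+\fm C^\infty_{tlc}$ for a finite dimensional space $W$. Iterating this gives
\begin{equation}\label{eq:fin}
\dim C^\infty_{tlc}/\fm^sC^\infty_{tlc}<\infty.
\end{equation}

For $\theta>0$ let $\cN^s_\theta=\{u\in\cD:\limsup_n\|U^nu\|_{-s}^{1/n}\leq\theta\}$ and $\cN_\theta=\bigcup_s\cN^s_\theta$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
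\item If $|z|>\theta$, then $U-z$ is bijective on $\cN^s_\theta$.
\item If $u\in\cD$, $\|u\|_{-s}<\infty$, $|z|\leq\theta$ and $(U-z)u\in\cN^s_\theta$, then $u\in\cN^s_\theta$.
\item If $\theta\geq\lambda_0^{-s}$, then $\fm^sC^0_{tlc}\subset\cN^s_\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the inverse is $u\mapsto-\sum_{n\geq0}z^{-n-1}U^nu$. The series converges in $\|\cdot\|_{-s}$, and its sum lies in $\cD$ by the observation after \eqref{eq:struct}. Estimating term by term shows that the sum lies in $\cN^s_\theta$. Part (2) follows from $U^nu=z^nu+\sum_{k<n}z^{n-1-k}U^k(U-z)u$. For (3), \eqref{eq:comm} gives $\|U^n\partial_{v_1}\cdots\partial_{v_s}g\|_{-s}\leq C\|A^{-n}\|^s\|g\|_0$.
\end{proof}

\subsection{Resonant states}
For $z\neq0$ let $E_z=\bigcup_k\ker(U-z)^k\subset\cD$. Put $E=\bigoplus_zE_z$ and $E_{>\theta}=\bigoplus_{|z|>\theta}E_z$.

\begin{proposition}\label{prop:split}
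For every $\theta>0$, the space $E_{>\theta}$ is finite dimensional and $\cD=E_{>\theta}\oplus\cN_\theta$. The projection $P$ onto $E_{>\theta}$ maps $C^\infty_{tlc}$ onto $E_{>\theta}$.
\end{proposition}
\begin{proof}
By \eqref{eq:struct}, \eqref{eq:fin} and Lemma \ref{lem:N}(3), the space $\cD/\cN_\theta$ is finite dimensional and is the image of $C^\infty_{tlc}$. Let $q$ be the characteristic polynomial of $U$ on it. By Lemma \ref{lem:N}(2), the roots of $q$ have modulus greater than $\theta$. Thus $q(U)$ maps $\cD$ into $\cN_\theta$ and is bijective on $\cN_\theta$, so $\cD=\ker q(U)\oplus\cN_\theta$. Finally $\ker q(U)\subset E_{>\theta}$, and $E_{>\theta}\cap\cN_\theta=0$ by Lemma \ref{lem:N}(1).
\end{proof}

\begin{proposition}\label{prop:unif}
Let $\theta>\lambda_0^{-\min(s,\alpha)}$, and suppose that $E_z=0$ for $|z|=\theta$. Then $P$ extends from $C^0_{tlc}$ to a linear map $\cS^0_\alpha\to E_{>\theta}$ such that
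$$\|U^n(g-Pg)\|_{-s}\leq C\theta^n\|g\|^\perp_\alpha\qquad(n\geq0).$$
\end{proposition}
\begin{proof}
Choose $\theta_0\in(\lambda_0^{-s},\theta)$ with $E_{>\theta_0}=E_{>\theta}$. The operator $(I-S)^s$ maps $C^0_{tlc}$ into $\fm^sC^0_{tlc}$, and $I-(I-S)^s$ maps it into $C^\infty_{tlc}$. So the characteristic polynomial $q$ of $U$ on the space in \eqref{eq:fin} satisfies $q(U)C^0_{tlc}\subset\cN^s_{\theta_0}$. By Lemma \ref{lem:N}(2) this remains true after the roots of modulus at most $\theta_0$ are removed from $q$.

Let $\sum c_kz^k$ be the Taylor series of $1/q$. For $g\in C^0_{tlc}$, the sum $g'=\sum c_kU^kq(U)g$ lies in $\cN^s_{\theta_0}$, and $q(U)(g-g')=0$. Hence $g'=g-Pg$. Apply the uniform boundedness principle on the Banach space of continuous functions of level $0$, first to the partial sums of this series and then to the operators $\theta^{-n}U^n(I-P)$. For such functions it gives
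$$\|Pg\|_{-s}\leq C\|g\|_0,\qquad\|U^n(g-Pg)\|_{-s}\leq C\theta^n\|g\|_0.$$

Now decompose $g\in\cS^0_\alpha$ as in \eqref{eq:dec}, and put $\rho=\lambda_0^{-\alpha}<\theta$. On $E_{>\theta}$ we have $\|U^{-k}\|\leq C\theta^{-k}$, so $Pg:=\sum U^{-k}Pg_k$ converges. Then
$$U^n(g-Pg)=\sum_{k\leq n}U^{n-k}(g_k-Pg_k)+\sum_{k>n}U^{n-k}g_k-\sum_{k>n}U^{n-k}Pg_k$$
has norm at most $C\|g\|^\perp_\alpha\big(\sum_{k\geq0}\theta^{n-k}\rho^k+\sum_{k>n}\rho^k\big)$, which is the required bound. This bound determines $Pg\in E_{>\theta}$ uniquely. So $P$ is well defined and linear, and it extends the projection.
\end{proof}

By \eqref{eq:comm}, the map $v\otimes u\mapsto\partial_vu$ intertwines $A^{-1}\otimes U$ with $U$. If $v\in\C^d$ is a generalized eigenvector of $A$ for $\lambda_i$, it follows that
\begin{equation}\label{eq:shift}
\partial_vE_z\subset E_{z/\lambda_i}.
\end{equation}
So the forms with coefficients in $E$ make up a subcomplex $E^\bullet$ of the complex $\cD^\bullet$ of forms with coefficients in $\cD$.

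\begin{proposition}\label{prop:koszul}
There is an isomorphism $H^*(E^\bullet)\cong\check H^*\otimes\C$ which commutes with $T$. Consequently $\dim E_z=M(z)$.
\end{proposition}
\begin{proof}
The identity \eqref{eq:hom} holds on $\cD^\bullet$, and $S$ maps $\cD^\bullet$ to smooth tlc forms. So the inclusion of the smooth tlc forms induces an isomorphism $\check H^*\otimes\C\cong H^*(\cD^\bullet)$.

For every $z\in\C$, the operator $U-z$ is bijective on $\cD/E$. It is injective because $E$ consists of all elements killed by a nonzero polynomial in $U$. For $z\neq0$ it is surjective by Proposition \ref{prop:split} and Lemma \ref{lem:N}(1) with $\theta<|z|$, and $U$ itself is invertible. Putting $\bigwedge^mA^\top$ in triangular form, we see that every nonzero polynomial in $T$ is bijective on $\cD^\bullet/E^\bullet$, and hence on its cohomology. On the other hand, $H^*(E^\bullet)$ and $H^*(\cD^\bullet)$ are torsion $\C[T]$-modules. By the long exact sequence, so is $H^*(\cD^\bullet/E^\bullet)$. It therefore vanishes, which proves the first claim.

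Let $e(z)=\dim E_z$, and write $\lambda_I=\prod_{i\in I}\lambda_i$ for $I\subset\{1,\dots,d\}$. The generalized $\nu$-eigenspace of $T$ in $E^\bullet$ is a complex of dimension $\sum_{|I|=m}e(\nu/\lambda_I)$ in degree $m$. Its Euler characteristic is $\sum_m(-1)^mb_m(\nu)$. Taking $\nu=z\det A$ and replacing $I$ by its complement gives
$$\sum_I(-1)^{|I|}e(z\lambda_I)=\sum_m(-1)^{d-m}b_m(z\det A).$$
The left side is $\prod_i(1-\tau_i)e$ evaluated at $z$, where $\tau_ie(z)=e(z\lambda_i)$. Since $e(z)=0$ for large $|z|$, we may invert each $1-\tau_i$ by its geometric series. The result is \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruelle}]
For $u\in\cD+C^0(\Omega)$ with $\|u\|_{-s}<\infty$ and $f\in C^s(\Omega)$, put $\langle u,f\rangle=\int u_x(\kappa f_x)\,d\mu(x)$. Then $|\langle u,f\rangle|\leq C\|u\|_{-s}\|f\|_s$. If $u$ is continuous, the invariance of $\mu$ gives $\langle u,f\rangle=\int uf\,d\mu$. Let $P_zg$ be the component of $Pg$ in $E_z$. By Proposition \ref{prop:unif},
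$$\int f\cdot U^ng\,d\mu=\sum_{|z|>\theta}\langle U^nP_zg,f\rangle+O\big(\theta^n\|f\|_s\|g\|^\perp_\alpha\big).$$
Each term is $z^n$ times a polynomial in $n$ of degree less than $\dim E_z=M(z)$. Its constant coefficient is $c_{z,0}(f,g)=\langle P_zg,f\rangle$.

It remains to find the rank. We know that $P_zC^\infty_{tlc}=E_z$. Suppose that $u\in E_z$ pairs to zero with all of $C^\infty_{tlc}$. For a test function $\phi$ and $\check\phi(t)=\phi(-t)$, \eqref{eq:struct} and integration by parts give $\int(\phi*u)f\,d\mu=\langle u,\check\phi*f\rangle=0$ for all $f\in C^\infty_{tlc}$. Take $f=\overline{\phi*u}$. As $\mu$ has full support, $\phi*u=0$, and so $u=0$. Thus the rank is $\dim E_z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ruelle}]
For $g\in C^\infty_{tlc}$ and a test function $\phi$, unique ergodicity gives
$$\phi*U^ng(x)=\int\phi(t)\,g(\varphi_{-A^nt}\Phi^nx)\,dt\longrightarrow\int\phi\,dt\int g\,d\mu.$$
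By Proposition \ref{prop:split} with $\theta<1$, the sequence $U^nu$ converges to a constant for every $u\in E_{>\theta}$. Hence $E_1=\C$, and $E_z=0$ for all other $z$ with $|z|\geq1$. By Proposition \ref{prop:koszul}, $\check H^d\otimes\C\cong E/\fm E$, with $T$ acting as $(\det A)U$. Together with \eqref{eq:shift}, this shows that $\det A$ is simple and gives the first inclusion in (1).

Let $z\in\mathcal R$. If $E_z\not\subset\fm E$, then $z\det A\in\Sigma$. Otherwise, by \eqref{eq:shift}, some $E_{z\lambda_i}$ contains a nonconstant element, so $z\lambda_i\in\mathcal R$. This can be repeated only finitely often, which gives the second inclusion.

By minimality, an element of $\cD$ whose derivatives all vanish is constant. So for each $z\in\mathcal R$, \eqref{eq:shift} gives an $i$ with $z/\lambda_i\in\mathcal R$. This proves the case of equality in (1), and also (2). Part (3) follows from \eqref{eq:M} by counting the $k\in\N^d$ with $\sum k_i\log|\lambda_i|<\log(|\nu|/\varepsilon)$.
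\end{proof}

\subsection{Application: unweighted coefficients}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $0<\beta<\alpha-L$. Choose $\theta>\lambda_0^{-\alpha}$ and $\lambda'>\max|\lambda_i|$ such that $\theta\lambda'\leq\lambda_0^{-\beta}$ and $M=0$ on $|z|=\theta$. Choose an integer $s\geq\alpha$. Let $\eta$ be closed, with coefficients in $\cS^r_\alpha$ that are all killed by $P$. This is a condition of finite codimension, so it suffices to find a primitive of $\eta$ with coefficients in $\cS^r_\beta$. By Proposition \ref{prop:unif}, $\|U^k\eta\|_{-s}=O(\theta^k)$.

For a kernel $\psi$ and $k\in\mathbb Z$, put $\psi^{(k)}=|\det A|^{-k}\psi\circ A^{-k}$. Then $\psi^{(k)}*\eta=U^{-k}(\psi*U^k\eta)$. In particular $\kappa^{(k)}*\eta\to0$ uniformly as $k\to\infty$. Since $\kappa-\kappa^{(1)}$ has integral zero, it equals $\sum_i\partial_i\psi_i$ with $\psi_i\in C_c^\infty$. Cartan's formula gives
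$$\big(\kappa^{(k)}-\kappa^{(k+1)}\big)*\eta=d\omega_k,\qquad\omega_k=\sum_i\iota_{A^ke_i}\big(\psi_i^{(k)}*\eta\big).$$
For $k\geq n\geq0$ we have $\|U^n\omega_k\|_r\leq C(\theta\lambda')^k$. Hence $\omega=K\eta+\sum_{k\geq0}\omega_k$ converges in $C^r$, and $d\omega=\eta$.

For $k<n$ we have $U^n\omega_k=\sum_i\iota_{A^ke_i}(\psi_i^{(k-n)}*U^n\eta)$. These kernels have bounded $L^1$ norms and are supported in a fixed ball. By Lemma \ref{lem:approx} for the coefficients of $\eta$, the form $U^n\omega_k$ is within $C(\lambda')^k\theta^n$, in $C^r$, of a form whose level is independent of $k$ and $n$. The term $K\eta$ is handled in the same way. Summing over $k$, we find that $U^n\omega$ is within $C(\theta\lambda')^n$ of a form of bounded level. So the coefficients of $\omega$ lie in $\cS^r_\beta$.

There is a constant $c=c(A)$ such that, in each degree and for $\alpha>c$, the space of forms with coefficients in $\cS^r_\alpha$ lies between $\Psi^m_{r,\alpha+c}$ and $\Psi^m_{r,\alpha-c}$. By Theorem \ref{thm:coh}, the map $\check H^m\to\bar H^m_{r,\alpha,\beta}$ is therefore onto for large $\alpha-\beta$ and injective for large $\beta$.

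Finally let $\Omega=\Omega_1\times\dots\times\Omega_d$, with the largest expansion on $\Omega_d$. A function $f\in\cS^r_{\alpha/L}(\Omega_d)$ lies in $\cS^r_\alpha(\Omega)$, and $f\,dt_1\wedge\dots\wedge dt_{m-1}\wedge dt_d$ is closed. A primitive with coefficients in $\cS^r_\beta(\Omega)$ gives $f=\sum_{i<m}\partial_ia_i+\partial_da_d$ with $a_i\in\cS^r_\beta(\Omega)$. Integrating over the first $d-1$ factors gives $f=\partial_d\bar a$ with $\bar a\in\cS^r_{\beta/L}(\Omega_d)$. If $\beta>\alpha-L$, such $f$ have infinite codimension by Proposition \ref{prop:loss}.
\end{proof}

\section{Application to substitution subshifts}\label{sec:sub}

Give each letter the length prescribed by the Perron--Frobenius eigenvector of the substitution, and let $l(x)$ be the length of the letter $x_0$. The suspension $\Omega$ of $X$ under $l$ is the solenoid of the collared Anderson--Putnam complex \cite{AP}, with $A=\lambda$.

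There is a constant $C$ with the following two properties. If $\pi_kx=\pi_ky$, then the tilings $x$ and $y$ agree on $[-\lambda^k/C,\lambda^k/C]$, because of the collars. If they agree on $[-C\lambda^k,C\lambda^k]$, then $\pi_kx=\pi_ky$, by recognizability \cite{Mo} applied $k$ times. So a continuous function $f$ lies in $\cS^0_\alpha$ exactly when $|f(x)-f(y)|=O(R^{-\alpha})$ for tilings that agree on $[-R,R]$.

\begin{proof}[Proof of Theorem \ref{thm:livsic}]
For $x\in X$ put $\mathcal If(x)=\int_0^{l(x)}f(\varphi_tx)\,dt$. By the description above, $\mathcal I$ maps $\cS^0_\alpha$ into $H_\alpha(X)$. It is onto: if $w$ is a bump function of integral one supported in $(0,\min l)$, then $g\in H_\alpha(X)$ is the image of the function $\varphi_tx\mapsto w(t)g(x)$.

Let $\beta\leq\alpha$ and $f\in\cS^0_\alpha$. If $f\,dt=dv$ with $v\in\cS^0_\beta$, then $\mathcal If=u\circ\sigma-u$ with $u=v|_X\in H_\beta(X)$. Conversely, given such a $u$, the formula
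$$v(\varphi_tx)=u(x)+\int_0^tf(\varphi_sx)\,ds,\qquad0\leq t\leq l(x),$$
defines a function $v\in\cS^0_\beta$ with $dv=f\,dt$. So the codimension in the theorem is $\dim H^1_{0,\alpha,\beta}$, and Theorem \ref{thm:coh} applies. For $\beta>\alpha$ the codimension is at least the one for $\beta=\alpha$, which is infinite.
\end{proof}

\begin{remark}
The solvability statement also holds on the one-sided subshift. Suppose that $f=u\circ\sigma-u$ depends only on nonnegative coordinates and that $u$ is continuous. If $x$ and $y$ agree on $[0,\infty)$, then $u(x)-u(y)=u(\sigma^nx)-u(\sigma^ny)\to0$. So $u$ depends only on nonnegative coordinates as well.
\end{remark}

\end{document}
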